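# Gaussian correspondences and the action of $\mathbf{SL}_2$ on abelian varieties

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $A$ be an abelian variety of dimension $g$, with a symmetric ample class $\theta$ of degree $d=\deg(\theta^g)/g!$. Beauville constructs in [B3] a morphism from the algebraic group $\mathbf{SL}_2$ to the group of invertible self-correspondences of $A$, and with it a representation of $\mathbf{SL}_2$ on the rational Chow group of $A$. This note gives a direct proof of his theorem. We write down the morphism in closed form:
$$\begin{pmatrix}a&b\\ c&e\end{pmatrix}\longmapsto \frac{c^g}{d}\,\exp\Big(\frac{e\,p^*\theta+\wp+a\,q^*\theta}{c}\Big),$$
where $p,q$ are the projections of $A\times A$ and $\wp$ is the Poincaré class. There are three things to check. The expression has no pole along $c=0$, because $\theta^{g+1}=0$. It is multiplicative, by completing a square. It takes the unit matrix to the diagonal, because $\theta^g=g!\,d\,[0]$; we prove this last identity in a few lines. Beyond the formal rules of intersection theory, the geometric input is the theorem of the cube and the degree of multiplication by $n$.

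The action goes back to Künnemann [K] and Polishchuk [P1]. The proof in [B3] starts from Mukai's relations in the derived category [M]. It then uses Orlov's theorem on kernels, the compatibility of the Chern character with composition, an isogeny to a principally polarized variety, the projectors of Deninger and Murre [D-M], and Demazure's presentation of $\mathbf{SL}_2$. The construction of the Lie algebra action in [K], and its later refinements in [Mo] and [H], also rest on Fourier duality, hence on the cohomology of the Poincaré bundle and the Grothendieck–Riemann–Roch theorem. None of these results is used here. Fourier inversion and the decompositions of [B2] and [D-M] for $A$ come out as consequences.

Several of the ideas are borrowed. The formula above transcribes the classical Gaussian kernel of the metaplectic representation, and the completion of the square is the usual way to compose such kernels (see [W], [L]). The analogy with abelian varieties was developed by Polishchuk [P1], [P2]. Checking polynomial identities on integers is a device of [B3], and expressions for the projectors in terms of divisor classes can be found in [S], §5. The identity $\theta^g=g!\,d\,[0]$ is a known consequence of Fourier theory [B1]; our argument for it was suggested by Voisin's use of Newton's identities in the Pontryagin ring [V]. What appears to be new is that the Gaussian formula can serve as the definition, and that together with Lemma 2.1 it yields the whole theorem with no prior Fourier theory.

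Section 1 sets up a dictionary between quadratic forms and divisor classes. Section 2 computes $\theta^g$. The morphism is constructed in section 3 (Theorem 3.4, which is Theorem 3.3 of [B3]), and the representation on the Chow group in section 4 (Theorem 4.2, with the same number in [B3]).

## 1. Correspondences and quadratic forms

(1.1) The ground field is algebraically closed, of any characteristic, and $A,g,\theta,d$ are as in the introduction. Chow groups have rational coefficients. For $\xi\in CH(A)$, $\deg\xi$ is the degree of the zero-dimensional component of $\xi$; thus $\deg\exp(t\theta)=d\,t^g$.

We write $\operatorname{Corr}(A)$ for the $\mathbf Q$-algebra $CH(A\times A)$ with the product
$$\beta\circ\alpha=(p_{13})_*(p_{12}^*\alpha\cdot p_{23}^*\beta).$$
Its unit is the class $[\Delta_A]$ of the diagonal, and it acts on $CH(A)$ by $\alpha_*\xi=q_*(\alpha\cdot p^*\xi)$ ([F], §16.1). Powers and exponentials always refer to the intersection product.

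Let $\Delta:A\to A\times A$ be the diagonal embedding, and let $m,\delta:A\times A\to A$ be the maps $(x,y)\mapsto x+y$ and $(x,y)\mapsto y-x$. With the sign convention of [B3], the Poincaré class is
$$\wp=p^*\theta+q^*\theta-m^*\theta .$$
For $n\in\mathbf Z$, let $\Gamma'_n$ be the class of $\{(ny,y)\mid y\in A\}$, the transposed graph of multiplication by $n$.

(1.2) Let $V$ be a $\mathbf Q$-vector space and $S$ a variety over $\mathbf Q$. A *regular function* on $S$ with values in $V$ is a section of $V\otimes\mathcal O_S$. In a basis of $V$ it is given by finitely many ordinary regular functions. Hence such functions can be glued, and they are determined by their values on a Zariski dense set of rational points.

The $\mathbf Q$-group $\mathbf{Corr}^*(A)$ is the functor $R\mapsto(\operatorname{Corr}(A)\otimes R)^*$ on commutative $\mathbf Q$-algebras. A morphism of $\mathbf Q$-groups $\mathbf{SL}_2\to\mathbf{Corr}^*(A)$ amounts to a regular function $\varphi$ on $\mathbf{SL}_2$, with values in $\operatorname{Corr}(A)$, such that
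$$\varphi(I)=[\Delta_A]\qquad\text{and}\qquad\varphi(M')\circ\varphi(M)=\varphi(M'M)\ \text{ on }\ \mathbf{SL}_2\times\mathbf{SL}_2 .$$

Recall that $SL_2(\mathbf Z)$ is Zariski dense in $\mathbf{SL}_2$: its closure is a subgroup containing the upper and lower unipotent subgroups, and these generate $\mathbf{SL}_2$.

(1.3) We use two facts about abelian varieties ([Md], §6).

*a)* For $n\neq0$, multiplication by $n$ on $A$ is an isogeny of degree $n^{2g}$.

*b)* (Theorem of the cube.) For morphisms $u,v$ from a variety to $A$, the divisor class $B(u,v)=(u+v)^*\theta-u^*\theta-v^*\theta$ is additive in $u$ and in $v$.

A linear form $\ell$ in $r$ variables with integer coefficients defines a homomorphism $A^r\to A$, which we also call $\ell$.

**Lemma 1.4.–** *There is a unique $\mathbf Q$-linear map $Q\mapsto\theta[Q]$, from rational quadratic forms in $r$ variables to $CH^1(A^r)$, such that $\theta[\ell^2]=\ell^*\theta$ for every integral linear form $\ell$.*

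*Proof* : Since $B$ is symmetric and biadditive, the rule $\theta[\ell\ell']=\frac12B(\ell,\ell')$ defines a linear map. Since $\theta$ is symmetric, $B(\ell,\ell)=-B(\ell,-\ell)=2\ell^*\theta$. Uniqueness holds because the squares span the space of quadratic forms. ∎

This map commutes with pull-back by integral linear substitutions, as one sees on squares. Note that $n^*\theta=n^2\theta$, and that on $A\times A$
$$\theta[x^2]=p^*\theta,\qquad\theta[y^2]=q^*\theta,\qquad\theta[-2xy]=\wp,\qquad\theta[(y-x)^2]=\delta^*\theta .$$

## 2. The zero-cycle $\theta^g$

The Pontryagin product $\xi*\eta=m_*(p^*\xi\cdot q^*\eta)$ makes the group $CH^g(A)$ of zero-cycles a commutative ring, with $[a]*[b]=[a+b]$ and unit $[0]$. For a zero-cycle $\xi$, the sequence $(n_*\xi)$ satisfies a linear recurrence in this ring, which can be run backwards to $n=0$. This gives:

**Lemma 2.1.–** *If $\xi\in CH^g(A)$ satisfies $n_*\xi=\xi$ for all $n\geq1$, then $\xi=(\deg\xi)\,[0]$.*

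*Proof* : Write $\xi=\sum_{i=1}^r\lambda_i[a_i]$, and expand the following polynomial over the Pontryagin ring:
$$\prod_{i=1}^r\big([0]-[-a_i]\,T\big)=[0]-\sum_{j=1}^r\gamma_jT^j .$$
Each $[a_i]$ is a root, so $[0]=\sum_j\gamma_j*[ja_i]$. Multiply by $\lambda_i[na_i]$ and sum over $i$. For every $n\geq0$ we get
$$n_*\xi=\sum_{j=1}^r\gamma_j*(n+j)_*\xi=\sum_{j=1}^r\gamma_j*\xi .$$
The right-hand side does not depend on $n$. The left-hand side is $\xi$ for $n=1$, and $(\deg\xi)[0]$ for $n=0$. ∎

**Proposition 2.2.–** *We have $\theta^g=g!\,d\,[0]$ in $CH^g(A)$.*

*Proof* : For $n\geq1$ we have $n^*\theta^g=n^{2g}\theta^g$. Applying $n_*$ and using $n_*n^*=n^{2g}$, we find $\theta^g=n_*\theta^g$. So Lemma 2.1 applies. ∎

For an indeterminate $t$, put
$$\theta_t=\theta[(ty-x)^2]=p^*\theta+t\,\wp+t^2q^*\theta ,$$
and define classes $\pi_0,\dots,\pi_{2g}\in CH^g(A\times A)$ by
$$\frac{\theta_t^{\,g}}{g!\,d}=\sum_{i=0}^{2g}t^i\pi_i .$$

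**Corollary 2.3.–** *We have $\theta_t^{\,g+1}=0$, and $\sum_in^i\pi_i=\Gamma'_n$ for all $n\in\mathbf Z$.*

*Proof* : For $n\in\mathbf Z$ we have $\theta_n=\ell^*\theta$ with $\ell=ny-x$. Since $\theta^{g+1}=0$ for dimension reasons, the polynomial $\theta_t^{\,g+1}$ vanishes at all integers, hence identically. Up to an automorphism of $A\times A$ the map $\ell$ is a projection, and its fibre over $0$ is $\{(ny,y)\}$. Proposition 2.2 therefore gives $\theta_n^{\,g}/(g!\,d)=\ell^*[0]=\Gamma'_n$. ∎

(2.4) Taking $n=1$, and using $(1,n)^*\theta_t=\theta_{nt}$, we obtain
$$\sum_i\pi_i=[\Delta_A],\qquad(1,n)^*\pi_i=n^i\pi_i\quad(n\in\mathbf Z).$$
These properties characterize the $\pi_i$, since they force $\sum_in^i\pi_i=(1,n)^*[\Delta_A]$ for all $n$. So our $\pi_i$ are the classes of [D-M] which appear in the statement of [B3].

## 3. The homomorphism $\mathbf{SL}_2\to\mathbf{Corr}^*(A)$

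(3.1) For $M=\begin{pmatrix}a&b\\ c&e\end{pmatrix}$ in the open subset $c\neq0$ of $\mathbf{SL}_2$, we set
$$Q_M(x,y)=\frac{ex^2-2xy+ay^2}{c},\qquad\varphi(M)=d^{-1}c^g\exp\theta[Q_M].$$
The exponential is a finite sum, so $\varphi$ is a regular function on this open subset, with values in $\operatorname{Corr}(A)$.

**Proposition 3.2.–** *The function $\varphi$ extends to a regular function on $\mathbf{SL}_2$, and*
$$\varphi\begin{pmatrix}a&b\\ 0&a^{-1}\end{pmatrix}=\exp\Big(\frac ba\,p^*\theta\Big)\cdot\sum_ia^{i-g}\pi_i .$$
*In particular $\varphi(I)=[\Delta_A]$.*

*Proof* : Where $ac\neq0$, the relation $ae-bc=1$ gives
$$Q_M=\frac ba\,x^2+\frac{(ay-x)^2}{ac}.$$
Since $\theta_a^{\,g+1}=0$ by Corollary 2.3, it follows that
$$\varphi(M)=d^{-1}\exp\Big(\frac ba\,p^*\theta\Big)\cdot\sum_{j=0}^g\frac{c^{g-j}}{a^j}\,\frac{\theta_a^{\,j}}{j!}.$$
The right-hand side is regular wherever $a\neq0$, and the open subsets $a\neq0$ and $c\neq0$ cover $\mathbf{SL}_2$. For $c=0$ only the term $j=g$ remains, which gives the formula. The last assertion follows from (2.4). ∎

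**Proposition 3.3.–** *We have $\varphi(M')\circ\varphi(M)=\varphi(M'M)$ on $\mathbf{SL}_2\times\mathbf{SL}_2$.*

*Proof* : Put $M''=M'M$, and mark the entries of $M'$ and $M''$ with one and two primes. Both sides are regular functions, so by (1.2) we may assume that $M,M'\in SL_2(\mathbf Z)$ and $N:=cc'c''\neq0$. Completing the square in $y$ gives
$$Q_M(x,y)+Q_{M'}(y,z)=Q_{M''}(x,z)+\frac{\ell^2}{N},\qquad\text{with }\ \ell=c''y-c'x-cz.\tag{1}$$
Indeed, the coefficients of $xy$, $yz$ and $xz$ agree by inspection. Those of $y^2$, $x^2$ and $z^2$ agree because
$$c''=c'a+e'c,\qquad c'=c''e-e''c,\qquad c=a'c''-c'a'',$$
and these are the lower left entries of $M''=M'M$, $\,M'=M''M^{-1}$ and $M=M'^{-1}M''$.

By (1.3.*a*), the endomorphism $f:(x,y,z)\mapsto(x,\ell(x,y,z),z)$ of $A^3$ is an isogeny of degree $(c'')^{2g}$. It satisfies $p_{13}\circ f=p_{13}$ and $p_2\circ f=\ell$. Hence, for $\xi\in CH(A)$,
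$$(p_{13})_*\ell^*\xi=(p_{13})_*f_*f^*p_2^*\xi=(c'')^{2g}(\deg\xi)\,[A\times A].\tag{2}$$

Apply Lemma 1.4 to (1) and exponentiate. The projection formula, followed by (2) with $\xi=\exp(\theta/N)$, gives
$$\begin{aligned}\varphi(M')\circ\varphi(M)&=d^{-2}(cc')^g\,\exp\theta[Q_{M''}]\cdot(p_{13})_*\ell^*\exp(\theta/N)\\&=d^{-2}(cc')^g\,(c'')^{2g}\,d\,N^{-g}\,\exp\theta[Q_{M''}]\\&=d^{-1}(c'')^g\exp\theta[Q_{M''}]=\varphi(M'').\qquad∎\end{aligned}$$

**Theorem 3.4.–** *The function $\varphi$ is a morphism of $\mathbf Q$-groups $\mathbf{SL}_2\to\mathbf{Corr}^*(A)$. For $n\in\mathbf Z\smallsetminus\{0\}$ and $t\in\mathbf Q$, it satisfies*
$$\varphi\begin{pmatrix}n&0\\ 0&n^{-1}\end{pmatrix}=n^{-g}\,\Gamma'_n,\qquad\varphi\begin{pmatrix}0&-1\\ 1&0\end{pmatrix}=d^{-1}\exp\wp,$$
$$\varphi\begin{pmatrix}1&t\\ 0&1\end{pmatrix}=\Delta_*\exp(t\theta),\qquad\varphi\begin{pmatrix}1&0\\ t&1\end{pmatrix}=d^{-1}t^g\exp(\delta^*\theta/t),$$
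*the last expression being read as a polynomial in $t$. On the standard basis $(X,Y,H)$ of $\mathfrak{sl}_2(\mathbf Q)$, its differential takes the values*
$$L\varphi(X)=\Delta_*\theta,\qquad L\varphi(Y)=\frac{\delta^*\theta^{g-1}}{d\,(g-1)!},\qquad L\varphi(H)=\sum_i(i-g)\,\pi_i .$$

*Proof* : By (1.2), the first assertion is the content of Propositions 3.2 and 3.3.

The values on the two upper triangular matrices come from Proposition 3.2 and Corollary 2.3, since $p^*\xi\cdot[\Delta_A]=\Delta_*\xi$. The other two values are the definition (3.1), with $Q_M=-2xy$ and $Q_M=(y-x)^2/t$ respectively. Finally, $L\varphi(X)$, $L\varphi(Y)$ and $L\varphi(H)$ are the derivatives of
$$\Delta_*\exp(t\theta),\qquad d^{-1}\sum_{j=0}^gt^{g-j}\,\frac{\delta^*\theta^j}{j!},\qquad\sum_it^{i-g}\pi_i$$
at $t=0$, $t=0$ and $t=1$ respectively. ∎

## 4. The representation on $CH(A)$

(4.1) Let $\mathcal F=d^{-1}(\exp\wp)_*$ be the Fourier transform of $CH(A)$. Let $CH^r_s(A)$ be the space of classes $\xi\in CH^r(A)$ with $n^*\xi=n^{2r-s}\xi$ for all $n\in\mathbf Z$.

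**Theorem 4.2.–** *The rule $M\cdot\xi=\varphi(M)_*\xi$ makes $CH(A)$ a direct sum of finite-dimensional representations of $\mathbf{SL}_2$. For $n\in\mathbf Z\smallsetminus\{0\}$, $t\in\mathbf Q$ and $\xi\in CH(A)$,*
$$\begin{pmatrix}n&0\\ 0&n^{-1}\end{pmatrix}\cdot\xi=n^{-g}\,n^*\xi,\qquad\begin{pmatrix}0&-1\\ 1&0\end{pmatrix}\cdot\xi=\mathcal F(\xi),$$
$$\begin{pmatrix}1&t\\ 0&1\end{pmatrix}\cdot\xi=\exp(t\theta)\,\xi,\qquad\begin{pmatrix}1&0\\ t&1\end{pmatrix}\cdot\xi=d^{-1}t^g\exp(\theta/t)*\xi .$$
*The Lie algebra acts by*
$$X\xi=\theta\,\xi,\qquad Y\xi=\frac{\theta^{g-1}}{d\,(g-1)!}*\xi,\qquad H\xi=(2r-g-s)\,\xi\ \text{ if }\ \xi\in CH^r_s(A).$$

*Proof* : Since $\operatorname{Corr}(A)$ acts on $CH(A)$, Theorem 3.4 provides a representation. The formulas follow from those of Theorem 3.4 through the identities
$$(\Gamma'_n)_*\xi=n^*\xi,\qquad(\Delta_*\eta)_*\xi=\eta\,\xi,\qquad(\delta^*\eta)_*\xi=\eta*\xi .$$
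The first two are instances of the projection formula. The third results from the change of variables $(x,y)\mapsto(x,x+y)$, which turns $(p,\delta,q)$ into $(p,q,m)$. If $\xi\in CH^r_s(A)$, then $\operatorname{diag}(t,t^{-1})\cdot\xi=t^{2r-s-g}\xi$ for all nonzero integers $t$, hence identically in $t$. Differentiating gives $H\xi$.

The values of $\varphi$ on $SL_2(\mathbf Q)$ lie in a finite-dimensional subspace of $\operatorname{Corr}(A)$. So the orbit of any $\xi$ under $SL_2(\mathbf Q)$ spans a finite-dimensional space, which is stable under $\mathbf{SL}_2$ by density. Finite-dimensional representations of $\mathbf{SL}_2$ over $\mathbf Q$ are completely reducible. Thus $CH(A)$ is a sum, and therefore a direct sum, of irreducible finite-dimensional representations. ∎

(4.3) The results on cycles from which the earlier proofs start can now be read off.

*a)* The map $t\mapsto\sum_it^{i-g}\pi_i$ is multiplicative by Propositions 3.2 and 3.3. Comparing coefficients shows that the $\pi_i$ are orthogonal idempotents. With (2.4), this is the Deninger–Murre decomposition of the diagonal of $A$.

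*b)* The operators $(\pi_i)_*$ preserve the codimension, and Corollary 2.3 gives $n^*=\sum_in^i(\pi_i)_*$. Hence $CH^r(A)=\bigoplus_sCH^r_s(A)$, the eigenspace decomposition of [B2].

*c)* The square of $\begin{pmatrix}0&-1\\ 1&0\end{pmatrix}$ is $-I$. This gives the inversion formula $\mathcal F^2=(-1)^g(-1_A)^*$ of [B1].
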